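\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gc}{\overline{G}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\chr}{char}

\title{Ideals of minors of almost all sparse symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph on $n$ vertices, and replace by zero the entries of the generic symmetric $n\times n$ matrix at the non-edges of $G$. For $k\ge 2$, the ideal of $k$-minors of this matrix can only be prime if $G$ is $(n-k+1)$-connected, and this condition is known to be insufficient in general. We prove that it is sufficient for almost all graphs, for all $k$ at once, over any fixed field of characteristic other than $2$. For almost all graphs, the ideal has the generic height if and only if the minimum degree of $G$ is at least $n-k$, and then it has the generic graded Betti numbers and a Cohen--Macaulay quotient. As a consequence, we determine a positive proportion of the characteristic numbers of $G$-sparse quadrics. The proof is an induction which alternates between a graph and its complement, using a duality for linear spaces of symmetric matrices.
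\end{abstract}

\maketitle

\section{Introduction and results}

Much of the theory of determinantal ideals rests on the action of a general linear group, which is lost once some entries of the matrix are set to zero. For maximal minors one can do without it, as Giusti and Merle \cite{GM} and Boocher \cite{Boocher} have shown. For sparse \emph{symmetric} matrices, Conca and Welker \cite{CW} gave sufficient conditions for the ideal of minors of a given size to be radical, prime or of the generic height. Deng and Kretschmer \cite{DK} found the minimal free resolution of the ideal of submaximal minors, and they ask for a combinatorial characterization of primality for minors of any size \cite[Section~5.1]{DK}. We give such a characterization for almost all zero patterns. For the same patterns we decide when the height is the generic one, and we obtain the resolution in that case.

To state the result, let $X=(x_{ij})$ be the generic symmetric $n\times n$ matrix and $R=K[x_{ij}:i\le j]$ its polynomial ring over a field $K$. For a simple graph $G$ on $[n]=\{1,\dots,n\}$, the matrix $X_G$ arises from $X$ by setting $x_{ij}=0$ whenever $i\ne j$ are not adjacent. We write $I_k(X_G)\subseteq R$ for its ideal of $k$-minors, $\Gc$ for the complement of $G$, and $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree. By a theorem of Kutz \cite{Kutz}, $I_k(X)$ is a prime ideal of height $\binom{n-k+2}{2}$ with Cohen--Macaulay quotient.

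If $2\le k\le n$ and $I_k(X_G)$ is prime, then $G$ is $(n-k+1)$-connected. Otherwise some $k$ vertices induce a disconnected graph, and their principal minor is a product of two forms of degree less than $k$; see \cite[Lemma~7.10]{CW} and \cite[Section~5.1]{DK}. The converse holds for $k=n$, and in characteristic zero for $k=2,3$ \cite{CW,DK}. For $k=n-1$ it follows from the theorem of Denham, Schulze and Walther \cite{DSW} on $3$-connected matroids, applied to the cone over $G$. In general it is false, by an example of Conca with $n=8$ and $k=5$ \cite[Section~5.1]{DK}.

Our main result says that such examples are rare. Fix $0<p<1$ and let $G(n,p)$ be the random graph on $[n]$ whose edges are present independently with probability $p$. A statement holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. For $p=1/2$ this means that it holds for almost all graphs.

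\begin{thm}\label{thm:main}
Let $\chr(K)\ne2$. With high probability, $G=G(n,p)$ has the following properties for all $2\le k\le n$ simultaneously.
\begin{enumerate}
\item The ideal $I_k(X_G)$ is prime if and only if $G$ is $(n-k+1)$-connected, and this holds if and only if $\delta(G)\ge n-k+1$.
\item We have $\height I_k(X_G)=\binom{n-k+2}{2}$ if and only if $\delta(G)\ge n-k$. In this case, setting the variables at the non-edges to zero turns the minimal graded free resolution of $R/I_k(X)$ into that of $R/I_k(X_G)$. In particular, the two rings have the same graded Betti numbers, and $R/I_k(X_G)$ is Cohen--Macaulay.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:duality}--\ref{sec:proof}. Since $\delta(G)=(p+o(1))n$, the transition takes place at $k\approx(1-p)n$, and the theorem locates it exactly. For almost all graphs, then, about half of the ideals $I_k(X_G)$ are prime and perfect. In characteristic zero their resolutions are those of J\'ozefiak, Pragacz and Weyman \cite{JPW}. Deng and Kretschmer also count the smooth $G$-sparse quadrics tangent to two or three general hyperplanes and passing through the appropriate number of points. In Section~\ref{sec:quadrics} we solve this problem, with high probability, for up to $\binom{\delta(G)+2}{2}$ hyperplanes.

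The criteria of Conca and Welker go through the Lov\'asz--Saks--Schrijver ideal of $\Gc$. Its generators express that vectors $y_1,\dots,y_n\in K^{d}$, $d=k-1$, are orthogonal along the non-edges of $G$; see \cite{Kapon,CS} for further results on such equations. This route cannot lead to Theorem~\ref{thm:main}. For $d=(1-p+o(1))n$, the tuples spanning a totally isotropic subspace form a family of dimension $nd/2+d^2/8+o(n^2)$, while the number of variables minus the number of equations is $nd/2+o(n^2)$. The ideal is therefore not a complete intersection, and hence not prime \cite[Theorem~1.1]{CW}. Lov\'asz, Saks and Schrijver \cite{LSS} themselves proved that, over the reals, $(n-d)$-connectivity makes the set of solutions \emph{in general position} non-empty and irreducible. The difficulty in Theorem~\ref{thm:main} is to exclude all other components.

We proceed as follows. Section~\ref{sec:duality} shows that a linear space of symmetric matrices meets a rank locus properly and irreducibly if its annihilator has few matrices of low rank. The annihilator of the $G$-sparse matrices consists of $\Gc$-sparse matrices, and Section~\ref{sec:low} bounds the dimension of those of rank at most $s$. Small $s$ is treated directly. For large $s$ we delete vertices one at a time, as long as this is cheap. When it stops being cheap, the duality returns us to the same problem for the complementary graph, with fewer vertices than before.

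\section{A duality for linear spaces of symmetric matrices}\label{sec:duality}

In this section and the next, $K$ is algebraically closed and $\chr(K)\ne2$. Let $L$ be a linear space of symmetric $n\times n$ matrices. We denote by $L_{\le s}$ the set of its matrices of rank at most $s$, and by $L^\perp$ its annihilator in $\Sym^2(K^n)$ under the pairing $\tr(A\Omega)$. If $n=c+d$, then $L_{\le d}$ is a linear section of an irreducible variety of codimension $\binom{c+1}{2}$. Hence
\begin{equation}\label{eq:krull}
\text{every component of $L_{\le d}$ has dimension at least }\dim L-\tbinom{c+1}{2}.
\end{equation}

\begin{thm}\label{thm:duality}
Let $n=c+d$ with $c\ge1$ and $d\ge0$. Then
\[
\dim L_{\le d}\le\dim L-\binom{c+1}{2}+\max_{0\le s\le c+1}\Bigl(\dim (L^\perp)_{\le s}-\frac{sd}{2}\Bigr).
\]
If $\dim(L^\perp)_{\le s}<sd/2$ for all $1\le s\le c+1$, then $L_{\le d}$ is irreducible of codimension $\binom{c+1}{2}$ in $L$.
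\end{thm}

This is in the spirit of Eisenbud's results \cite{Eisenbud} on spaces whose annihilator has no non-zero matrix of low rank at all. The proof is a count of MacWilliams type over finite fields. The relevant character sums were evaluated by Schmidt \cite{Schmidt}, and weights like those below were used for alternating matrices by Delsarte and Goethals \cite{DG} and by Borisov and Libgober \cite{BL}. We need only one estimate, which we derive directly.

Let $q$ be an odd prime power and $\chi$ a non-trivial additive character of $\FF_q$. For $c\ge-1$ write $c=2j-a$ with $a\in\{0,1\}$. Using Gaussian binomial coefficients, put
\[
f_c(\kappa)\coloneqq\binom{\lfloor(\kappa+a)/2\rfloor}{j}_{q^2}\qquad(\kappa\ge0).
\]
Thus $f_{-1}=f_0=1$. For $c\ge1$ we have $f_c(\kappa)=0$ if $\kappa<c$, and $f_c(c)=1$. Moreover, as $q\to\infty$,
\begin{equation}\label{eq:size}
1\le f_c(\kappa)=O\bigl(q^{(c+1)(\kappa-c)/2}\bigr)\qquad\text{for }\kappa\ge c,
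\end{equation}
and the $q$-analogue of Pascal's rule gives
\begin{equation}\label{eq:pascal}
f_c(\kappa+1)-f_c(\kappa)=\begin{cases}q^{\kappa+1-c}f_{c-2}(\kappa)&\text{if $\kappa+a$ is odd},\\0&\text{otherwise}.\end{cases}
\end{equation}
For $\Omega\in\Sym^2(\FF_q^n)$ define
\[
\Phi_{n,c}(\Omega)\coloneqq q^{\binom{c+1}{2}}\,\EE_A\bigl[f_c(\cork A)\,\chi(\tr A\Omega)\bigr],
\]
where $\EE_A$ is the average over $\Sym^2(\FF_q^n)$ and $\cork$ denotes the corank.

\begin{lemma}\label{lem:fourier}
Fix $c\ge-1$ and $d\ge0$ with $n=c+d\ge0$, and let $q\to\infty$. Then $\Phi_{n,c}(0)=1+O(q^{-1})$. If $\Omega$ has rank $s$, then $\Phi_{n,c}(\Omega)=O(q^{-sd/2})$, and $\Phi_{n,c}(\Omega)=0$ for $s>c+1$.
\end{lemma}

\begin{proof}
We use induction on $c$. For $c\le0$ the function $\Phi_{n,c}$ is the indicator function of $0$, so let $c\ge1$. The proportion of symmetric matrices of corank $\kappa$ is $q^{-\binom{\kappa+1}{2}}(1+O(q^{-1}))$. By \eqref{eq:size}, those of corank $c+i$ contribute $O(q^{-i(c+i)/2})$ to $\Phi_{n,c}(0)$. This gives the first claim.

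Let $s\ge1$. After a congruence we may assume $\Omega=\Omega'\oplus\Theta$, where $\Theta$ is invertible of size $u=\min\{s,2\}$. Write accordingly
\[
A=\begin{pmatrix}A'&B\\B^{\mathsf T}&C\end{pmatrix},
\]
and fix $A'$, of corank $\kappa$ and rank $r=n-u-\kappa$. For given $B$, let $N\subseteq\FF_q^u$ be the space of all $x$ such that $Bx$ lies in the image of $A'$. The linear forms vanishing on $N$ are those of the shape $x\mapsto z^{\mathsf T}Bx$ with $z\in\ker A'$. Row and column operations with such vectors $z$ therefore show that $\cork A$ is unchanged if we add to $C$ a form vanishing on $N\times N$. Since $\Theta$ is invertible, $\chi(\tr C\Theta)$ is a non-trivial character on these forms unless $N=\FF_q^u$. So only the matrices $B=A'W$ contribute, and they make up a proportion $q^{-u\kappa}$. Writing $C=C_0+W^{\mathsf T}A'W$, we have $\cork A=\kappa+\cork C_0$. The average of $f_c(\cork A)\chi(\tr A\Omega)$ over $B$ and $C$ thus equals
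\begin{equation}\label{eq:conditional}
\chi(\tr A'\Omega')\cdot q^{-u\kappa}\cdot\EE_W\bigl[\chi(\tr W^{\mathsf T}A'W\Theta)\bigr]\cdot\EE_{C_0}\bigl[f_c(\kappa+\cork C_0)\chi(\tr C_0\Theta)\bigr].
\end{equation}

Suppose $s=u=1$. The first average is a normalized Gauss sum of absolute value $q^{-r/2}$, and the second is $q^{-1}(f_c(\kappa+1)-f_c(\kappa))$. Only $\kappa=c-1+i$ with $i\ge0$ contributes, and then $r=d-i$. By \eqref{eq:size}, the contribution to $\Phi_{n,c}(\Omega)$ is $O(q^\nu)$, where
\[
\nu=\binom{c+1}{2}-\binom{c+i}{2}-(c+i)-\frac{d-i}{2}+\frac{(c+1)i}{2}=-\frac d2-\frac{i(c+i-1)}{2}\le-\frac d2.
\]

Now suppose $u=2$. Let $\tau=1$ if the binary form $\Theta$ is isotropic and $\tau=-1$ otherwise. Diagonalizing $A'$ shows that the first average in \eqref{eq:conditional} is $(\tau/q)^r$. The sums of $\chi(\tr C_0\Theta)$ over the $C_0$ of rank $0$, $1$ and $2$ are $1$, $\tau q-1$ and $-\tau q$, respectively. By \eqref{eq:pascal}, the second average is
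\[
q^{-3}\Bigl(f_c(\kappa+2)-f_c(\kappa+1)+\tau q\bigl(f_c(\kappa+1)-f_c(\kappa)\bigr)\Bigr)=\tau^{\kappa+a}q^{\kappa-1-c}f_{c-2}(\kappa).
\]
Hence \eqref{eq:conditional} equals $\tau^dq^{1-n-c}f_{c-2}(\kappa)\chi(\tr A'\Omega')$. Averaging over $A'$ yields
\[
\Phi_{n,c}(\Omega)=\tau^dq^{-d}\,\Phi_{n-2,c-2}(\Omega').
\]
As $\Omega'$ has rank $s-2$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The space $L$ is defined over a finitely generated subring of $K$ containing $1/2$. The dimension and the number of geometric components of the fibres of a family are constant over a dense open subset \cite[\S9]{EGA}. We may therefore assume that $L$ is defined over a finite field, and that so are the components of $L_{\le d}$. Let $\FF_q$ run through the extensions of this field. By \eqref{eq:size}, orthogonality of characters and Lemma~\ref{lem:fourier},
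\begin{align*}
|L_{\le d}(\FF_q)|&\le\sum_{A\in L(\FF_q)}f_c(\cork A)=q^{\dim L-\binom{c+1}{2}}\sum_{\Omega\in L^\perp(\FF_q)}\Phi_{n,c}(\Omega)\\
&=q^{\dim L-\binom{c+1}{2}}\Bigl(1+O(q^{-1})+\sum_{s=1}^{c+1}O\bigl(q^{\dim(L^\perp)_{\le s}-sd/2}\bigr)\Bigr).
\end{align*}
If $L_{\le d}$ has exactly $g$ components of maximal dimension, the left-hand side is $(g+o(1))q^{\dim L_{\le d}}$ by the Lang--Weil estimate \cite{LW}. This proves the inequality. Under the additional hypothesis the last bracket is $1+o(1)$. By \eqref{eq:krull}, all components then have dimension $\dim L-\binom{c+1}{2}$, and $g=1$.
\end{proof}

\section{Sparse matrices of low rank}\label{sec:low}

For a graph $F$, let $L_F$ be the space of symmetric matrices, indexed by its vertices, whose off-diagonal entries vanish at the non-edges. Then $L_G^\perp$ consists of the matrices in $L_{\Gc}$ with zero diagonal. This section is devoted to the following estimate.

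\begin{thm}\label{thm:low}
With high probability, $G=G(n,p)$ satisfies
\[
\dim(L_G^\perp)_{\le s}\le\frac{s}{2}\,\Delta(\Gc)\qquad\text{for all }0\le s\le pn.
\]
\end{thm}

Equality holds for $s=2$, as the matrices supported on one row and the corresponding column show.

\subsection{Typical graphs}

Throughout, $F$ is one of the graphs $G$ and $\Gc$, and $\alpha\in\{p,1-p\}$ is its edge probability. We write $N(v)$ for the neighbourhood of $v$ in $F$, put $N[v]=N(v)\cup\{v\}$, and let $e(P,Q)$ be the number of adjacent pairs in $P\times Q$. We assume that $n$ is large, and constants in $O(\cdot)$ depend only on $p$. Put
\[
\beta\coloneqq p(1-p),\qquad\theta\coloneqq\beta/20,\qquad\varepsilon\coloneqq\theta/\ell,
\]
where $\ell$ is a fixed positive integer with $(3\ell+3)^2\max\{p,1-p\}^{\theta\ell}\le8^{-1/\theta}$. We also fix an algebraically closed field $\KK$ of infinite transcendence degree over $K$.

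\begin{lemma}\label{lem:typical}
With high probability, both choices of $F$ have the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\bigl|e(P,Q)-\alpha|P||Q|\bigr|\le3n^{3/2}$ for all $P,Q\subseteq[n]$.
\item\label{T2} $|N(u)|=\alpha n+O(n^{2/3})$ and $|N(u)\cap N(v)|=\alpha^2n+O(n^{2/3})$ for all $u\ne v$.
\item\label{T3} $\Delta(F)\ge\alpha n+\sqrt{\beta n\log n}$.
\item\label{T4} Let $1\le\rho\le\varepsilon n$ and $Z\subseteq[n]$. Let $(y_z)_{z\in Z}$ be a family of vectors in $\KK^\rho$ which can be partitioned into $\ell$ bases. Then, for fewer than $\theta n$ vertices $v\notin Z$, the span of the $y_z$ with $z\in Z\setminus N(v)$ has codimension at least $\theta\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties \ref{T1} and \ref{T2} follow from Hoeffding's inequality and a union bound. Property \ref{T3} follows from $\Delta(F)=\alpha n+(1+o(1))\sqrt{2\beta n\log n}$, see \cite[Chapter~3]{Bollobas}.

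For \ref{T4} we count zero patterns, as is done in bounds for the minrank of random graphs \cite{ABGMM}. Suppose that the set $P$ of the vertices in question has size at least $\theta n\ge\ell\rho$. For $v\in P$ choose a general linear form $\xi_v$ vanishing on the $y_z$ with $z\in Z\setminus N(v)$. It is non-zero on at least $\theta\rho$ members of each of the $\ell$ bases. So the $P\times Z$ matrix $(\xi_v(y_z))$ has rank at most $\rho$ and at least $\theta\ell\rho|P|$ non-zero entries, all of them at edges of $F$.

By \cite{RBG}, a sequence of $\mu$ polynomials of degree at most $2$ in $\nu$ variables has at most $\binom{2\mu+\nu}{\nu}$ zero patterns. The $P\times Z$ matrices of rank at most $\rho$ are parametrized by $\ell\rho|P|$ quadrics in at most $2\rho|P|$ variables. They therefore have at most $(3\ell+3)^{2\rho|P|}$ zero patterns. For given $P$ and $Z$, the probability of the above event is thus at most
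\[
\bigl((3\ell+3)^2\alpha^{\theta\ell}\bigr)^{\rho|P|}\le8^{-n}.
\]
There are at most $4^n$ choices of $P$ and $Z$.
\end{proof}

From now on we fix a graph $G$ with these properties. For $S\subseteq[n]$ and $0\le s\le|S|$, let $F[S]$ be the induced subgraph and
\[
\psi(F,S,s)\coloneqq\dim(L_{F[S]})_{\le s}.
\]

\subsection{Counting parameters}

Let $x$ be a finite collection of matrices and linear subspaces over $\KK$. We write $h(x)$ for the transcendence degree over $K$ of its field of definition $K(x)$, and we put $h(x\mid y)=h(x,y)-h(y)$. Then $h(x)\le h(y)+h(x\mid y)$, and $h(x\mid y)$ is at most the dimension of any variety over $K(y)$ containing $x$. The dimension of a variety over $K$ is the maximum of $h$ on its $\KK$-points. A $\KK$-point of an irreducible variety attaining this maximum is called \emph{generic}.

For a subspace $E\subseteq\KK^S$ and $J\subseteq[n]$, we write $E\cap\KK^J$ for the vectors in $E$ with support in $J$. An \emph{information set} of $E$ is a subset $B\subseteq S$ for which the projection $E\to\KK^B$ is bijective.

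\begin{lemma}\label{lem:rectangles}
Let $B$ be an information set of $E\subseteq\KK^S$. For $J\subseteq[n]$ put $\rho_J=|B\cap J|-\dim(E\cap\KK^J)$. Then $\rho_J\ge0$, and there is a set $\mathcal R\subseteq B\times(S\setminus B)$ of size $h(E)$ such that
\[
\bigl|\mathcal R\cap\bigl(J\times([n]\setminus J)\bigr)\bigr|\le\rho_J|S|\qquad\text{for all }J.
\]
\end{lemma}

\begin{proof}
Write $E$ as the row space of $(\mathrm{Id}\mid M)$, where $M$ is a $B\times(S\setminus B)$ matrix. Let $\mathcal R$ index a transcendence basis among the entries of $M$. The space $E\cap\KK^J$ is isomorphic to the left kernel of the submatrix of $M$ with rows in $J$ and columns outside $J$. This submatrix therefore has rank $\rho_J$, so at most $\rho_J|S|$ of its entries are algebraically independent.
\end{proof}

Let $\Omega$ be a symmetric $S\times S$ matrix over $\KK$ of rank $s$, with columns $y_v$ and column space $U\subseteq\KK^S$. The rule $\langle\Omega x,\Omega x'\rangle=x^{\mathsf T}\Omega x'$ defines a non-degenerate symmetric form on $U$, and
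\[
\langle z,y_v\rangle=z_v\qquad\text{for all }z\in U,\ v\in S.
\]
In particular, $\Omega$ is the Gram matrix of its own columns. For $E\subseteq U$, the symbol $E^\perp$ denotes the orthogonal complement inside $U$.

\begin{lemma}\label{lem:isotropic}
Let $E\subseteq U$ be totally isotropic of dimension $i$. Extend an information set $B$ of $E$ to an information set $B\sqcup B'$ of $E^\perp$, so that $|B'|=s-2i$. Then $h(\Omega\mid E,E^\perp)$ is at most the number of unordered pairs $\{a,b\}$, with $a=b$ allowed, such that $\Omega_{ab}\ne0$ and either $a\in B$ or $a,b\in B'$.
\end{lemma}

\begin{proof}
Choose a basis of $U$ consisting of a basis $u_1,\dots,u_i$ of $E$, a dual totally isotropic family $u_1',\dots,u_i'$, and an orthonormal family $w_1,\dots,w_{s-2i}\in E^\perp$ orthogonal to both. Expanding $\langle y_a,y_b\rangle$ in this basis gives
\[
\Omega=\sum_j\bigl(u_ju_j'^{\mathsf T}+u_j'u_j^{\mathsf T}\bigr)+\sum_jw_jw_j^{\mathsf T}.
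\]
So $\Omega$ lies in the space $\mathcal L\subseteq\Sym^2(\KK^S)$ of matrices whose image in $\Sym^2(\KK^S/E)$ belongs to $\Sym^2(E^\perp/E)$. This space is defined over $K(E,E^\perp)$. Since $\KK^{S\setminus B}\to\KK^S/E$ is bijective, an element of $\mathcal L$ whose rows in $B$ vanish lies in $\Sym^2(E^\perp\cap\KK^{S\setminus B})$. If its $B'\times B'$ block vanishes as well, it is zero, because $B'$ is an information set of $E^\perp\cap\KK^{S\setminus B}$. The entries of $\Omega$ at the stated positions therefore generate $K(\Omega,E,E^\perp)$ over $K(E,E^\perp)$.
\end{proof}

\subsection{Small rank}

\begin{prop}\label{prop:small}
Let $|S|\ge(1-\theta)n$, and let $\Omega$ be a $\KK$-point of $L_{F[S]}$ of rank $s\le\varepsilon n$. Then there is a set $B\subseteq S$ with $|B|\le s/2$ and
\[
h(\Omega)\le e(B,S)+|\{a\in B:\Omega_{aa}\ne0\}|+(s-2|B|)\frac{\alpha n}{4}.
\]
\end{prop}

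\begin{proof}
We may assume $s\ge1$. Choose a subspace $W\subseteq U$ minimizing $\ell\dim W+|\{v\in S:y_v\notin W\}|$. Comparing $W$ with $U$, we see that at most $\ell(s-\dim W)$ columns lie outside $W$. Comparing it with a subspace $W'\subseteq W$, we see that at least $\ell\dim(W/W')$ columns lie in $W\setminus W'$. By Edmonds' base packing theorem \cite{Edmonds}, the latter condition means that the columns contain $\ell$ disjoint bases of $W$. Let $T\subseteq S$ index these bases together with the columns outside $W$. Then $|T|\le\ell s\le\theta n$.

The columns indexed by $T$ span $U$. Hence the projection to $\KK^T$ maps $U$ isometrically onto the column space of the principal submatrix $\Omega_T$, and $\Omega$ is a rational function of its rows in $T$. Put $E=W\cap W^\perp$, $i=\dim E$ and $\rho=\dim(W/E)$. Since $W\subseteq E^\perp$, we have $\rho\le s-2i$. The images $W_T,E_T\subseteq\KK^T$ of $W$ and $E$ are defined over $K(\Omega_T)$. For $v\in S\setminus T$, the projection of $y_v$ lies in $W_T\cap\KK^{N(v)}$, so
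\begin{equation}\label{eq:small1}
h(\Omega)\le h(\Omega_T)+\sum_{v\in S\setminus T}\dim\bigl(W_T\cap\KK^{N(v)}\bigr).
\end{equation}

Select a basis of $W/E$ from each of the $\ell$ bases of $W$, and let $Z\subseteq T$ index their union. Let $g_v$ be the codimension in $W/E$ of the span of the $y_z$ with $z\in Z\setminus N(v)$. The form on $W/E$ is non-degenerate, and a vector whose projection has support in $N(v)$ is orthogonal to these $y_z$. Hence
\[
\dim\bigl(W_T\cap\KK^{N(v)}\bigr)\le\dim\bigl(E_T\cap\KK^{N(v)}\bigr)+g_v=|B\cap N(v)|-\rho_{N(v)}+g_v,
\]
where $B\subseteq T$ is an information set of $E_T$ and $\rho_{N(v)}$ is as in Lemma~\ref{lem:rectangles} for $E_T\subseteq\KK^T$. By \ref{T4}, the $g_v$ sum to at most $2\theta\rho n$.

By \ref{T2}, any two distinct vertices $a,b$ satisfy $a\in N(v)$ and $b\notin N(v)$ for at least $(\beta-2\theta-o(1))n\ge|T|$ vertices $v\in S\setminus T$. Summing the inequality of Lemma~\ref{lem:rectangles} over $v\in S\setminus T$ and dividing by $|T|$ gives $h(E_T)\le\sum_v\rho_{N(v)}$. Thus
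\begin{equation}\label{eq:small2}
\sum_{v\in S\setminus T}\dim\bigl(W_T\cap\KK^{N(v)}\bigr)\le e(B,S\setminus T)-h(E_T)+2\theta\rho n.
\end{equation}
Finally, $E_T^\perp$ contains $E_T$ with codimension $s-2i$, so $h(E_T^\perp\mid E_T)\le(s-2i)|T|$. Lemma~\ref{lem:isotropic}, applied to $\Omega_T$, gives
\begin{equation}\label{eq:small3}
h(\Omega_T)\le h(E_T)+(s-2i)|T|+e(B,T)+|\{a\in B:\Omega_{aa}\ne0\}|+(s-2i)^2.
\end{equation}
The claim follows from \eqref{eq:small1}--\eqref{eq:small3}, because $|T|+s+2\theta n\le4\theta n\le\alpha n/4$.
\end{proof}

\begin{cor}\label{cor:small}
Let $s\le\varepsilon n$. Then $\dim(L_G^\perp)_{\le s}\le s\Delta(\Gc)/2$. If $|S|\ge(1-\theta)n$, then $\psi(F,S,s)\le\alpha s|S|/2+4n^{3/2}$.
\end{cor}

\begin{proof}
For the first claim take $F=\Gc$ and $S=[n]$. The diagonal vanishes, $e(B,S)\le|B|\Delta(F)$, and $\alpha n/4\le\Delta(F)/2$. For the second claim use \ref{T1} and $n/4\le|S|/2$.
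\end{proof}

\subsection{Deleting a vertex}

Let $\Omega$ be a generic point of a component $\mathcal Y$ of $(L_{F[S]})_{\le s}$. It lies on no other component, so
\begin{equation}\label{eq:family}
\text{every irreducible family in $(L_{F[S]})_{\le s}$ passing through $\Omega$ is contained in $\mathcal Y$.}
\end{equation}
Moreover, no submatrix has larger rank at a point of $\mathcal Y$ than at $\Omega$. It follows that $\Omega$ has rank exactly $s$. Otherwise some unit vector lies outside $U$, and varying the corresponding diagonal entry would raise the rank within $\mathcal Y$.

For $v\in S$ let
\[
U_v\coloneqq U\cap\KK^{N[v]}.
\]
This is the orthogonal complement of the columns indexed by $S\setminus N[v]$. Call $v$ \emph{redundant} if $y_v$ is a linear combination of the other columns. In that case $\Omega_{S\setminus\{v\}}$ still has rank $s$. Its extensions to matrices in $(L_{F[S]})_{\le s}$ are then the Gram matrices $\Omega_z$ obtained by replacing $y_v$ with a vector $z\in U_v$. Hence
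\begin{equation}\label{eq:delete}
\dim\mathcal Y\le\psi(F,S\setminus\{v\},s)+\dim U_v\qquad\text{for redundant }v.
\end{equation}
The next lemma uses the idea, going back to \cite{LSS}, of choosing one vector anew.

\begin{lemma}\label{lem:resample}
Let $u\in S$. If $v$ belongs to a subset of $S\setminus N[u]$ indexing a minimal dependent family of columns, then $v$ is redundant and $U_v\perp U_u$.
\end{lemma}

\begin{proof}
Clearly $v$ is redundant. By \eqref{eq:family}, $\Omega_z\in\mathcal Y$ for all $z\in U_v$. After the replacement the vectors still span $U$. So the columns of $\Omega_z$ indexed by $S\setminus N[u]$ have the same rank as the corresponding vectors. Removing $y_v$ from these vectors does not change their span $U_u^\perp$, and adding $z$ cannot raise the rank above its value at $\Omega$. Hence $z\in U_u^\perp$.
\end{proof}

The following proposition is the heart of the proof.

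\begin{prop}\label{prop:delete}
For every $\zeta>0$ there is a $\gamma>0$ such that the following holds for large $n$. Let $|S|=m$ and $\zeta n\le s\le(1-\alpha)m+n^{2/3}$, and suppose $\psi(F,S,s)>\alpha sm/2$. Then some $v\in S$ satisfies
\[
\psi(F,S,s)\le\psi(F,S\setminus\{v\},s)+\frac{\alpha s}{2}-\gamma n.
\]
\end{prop}

\begin{proof}
Let $\gamma$ be small in terms of $p$ and $\zeta$, let $n$ be large in terms of $\gamma$, and put $w=\lceil\gamma^{-2}\rceil$. We first record a consequence of \ref{T2}. For $P\subseteq[n]$ of size $w$, and for all $B\subseteq[n]$ and $\mathcal R\subseteq[n]^2$,
\begin{align}
\frac1w\sum_{v\in P}|B\cap N[v]|&=\alpha|B|+O(\gamma n),\label{eq:avg1}\\
\frac1w\sum_{v\in P}\bigl|\mathcal R\cap\bigl(N[v]\times([n]\setminus N[v])\bigr)\bigr|&=\beta|\mathcal R|+O(\gamma n^2).\label{eq:avg2}
\end{align}
Indeed, the functions $\mathbf 1_{N[v]}-\alpha$ on $[n]$ have squared norm at most $n$ and pairwise inner products $o(n)$. Their average over $P$ thus has squared norm at most $2\gamma^2n$, and \eqref{eq:avg1} follows by the Cauchy--Schwarz inequality. The same argument for the functions $\mathbf 1_{N[v]\times([n]\setminus N[v])}-\beta$ on $[n]^2$ gives \eqref{eq:avg2}.

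Let $\Omega$ be a generic point of a component of maximal dimension. If the conclusion fails, then \eqref{eq:delete} gives
\begin{equation}\label{eq:large}
\dim U_v>\frac{\alpha s}{2}-\gamma n\qquad\text{for all redundant }v.
\end{equation}
We show that this forces $h(\Omega)<\alpha sm/2$, contrary to the hypothesis.

We have $m\ge s\ge\zeta n$, and at least $m-s\ge\alpha m-n^{2/3}$ vertices are redundant. By \ref{T1}, all but $o(n)$ of them satisfy $|S\setminus N[u]|\ge(1-\alpha)m-\gamma n$. For such a vertex $u$, the columns indexed by $S\setminus N[u]$ span a space of dimension $s-\dim U_u$. By \eqref{eq:large}, their number exceeds their rank by at least $\alpha s/2-3\gamma n\ge\alpha\zeta n/4$. So at least $\alpha\zeta n/4$ of them lie in minimal dependent subfamilies. By Lemma~\ref{lem:resample}, the relation $U_u\perp U_v$ defines a graph on the redundant vertices with at least a constant times $n^2$ edges. For large $n$ this graph contains a complete bipartite graph with parts $P_1,P_2$ of size $w$, by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. Put
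\[
E_j\coloneqq\sum_{v\in P_j}U_v\qquad(j=1,2).
\]
Then $E_1\perp E_2$, and so $\dim E_1+\dim E_2\le s$.

Apply Lemma~\ref{lem:rectangles} to $E_j$, and let $\bar\rho_j$ be the average of $\rho_{N[v]}$ over $v\in P_j$. Since $U_v\subseteq E_j\cap\KK^{N[v]}$ for these $v$, we obtain from \eqref{eq:avg1} and \eqref{eq:large} that
\[
0\le\bar\rho_j\le\alpha\Bigl(\dim E_j-\frac s2\Bigr)+O(\gamma n).
\]
Both dimensions are therefore at least $s/2-O(\gamma n)$. As their sum is at most $s$, both equal $s/2+O(\gamma n)$, and $\bar\rho_j=O(\gamma n)$. Averaging the inequality of Lemma~\ref{lem:rectangles} over $P_j$ and using \eqref{eq:avg2}, we get $h(E_j)=O(\gamma n^2)$.

The space $E=E_1\cap E_2$ is totally isotropic, say of dimension $i\le s/2$. Its complement $E^\perp$ contains $E_1+E_2$ with codimension $s-\dim E_1-\dim E_2=O(\gamma n)$. Hence $h(E,E^\perp)=O(\gamma n^2)$. Counting the positions in Lemma~\ref{lem:isotropic} by means of \ref{T1}, we find
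\[
h(\Omega)\le\alpha\Bigl(im-\frac{i^2}{2}+\frac{(s-2i)^2}{2}\Bigr)+O(\gamma n^2).
\]
The bracket is convex in $i$. At $i=s/2$ it equals $sm/2-s^2/8$. At $i=0$ it equals $sm/2-s(m-s)/2$, where $m-s\ge\alpha s-n^{2/3}$. In either case,
\[
h(\Omega)\le\frac{\alpha sm}{2}-\frac{\alpha^2\zeta^2n^2}{8}+O(\gamma n^2).
\]
For small $\gamma$ this is the desired contradiction.
\end{proof}

\subsection{Passing to the complement}

Put $b\coloneqq n^{1/2}(\log n)^{1/4}$. All that matters about this choice is that $b$ grows faster than $\sqrt n$ and more slowly than $\sqrt{n\log n}$.

\begin{prop}\label{prop:large}
For $s\le(1-\alpha)n$ we have $\psi(F,[n],s)\le\alpha sn/2+2bn$.
\end{prop}

\begin{proof}
Let $\gamma_1$ be given by Proposition~\ref{prop:delete} for $\zeta=\varepsilon$, and let $\gamma_2\le\gamma_1$ be given by it for $\zeta=\gamma_1\theta/4$. Consider triples $(F,S,s)$ with $F\in\{G,\Gc\}$, $S\subseteq[n]$ and $0\le s\le m\coloneqq|S|$. To each we assign the numbers
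\[
D\coloneqq\psi(F,S,s)-\frac{\alpha sm}{2},\qquad\sigma\coloneqq(1-\alpha)m-s,
\]
\[
\Pi\coloneqq D+b\sigma+\frac{\gamma_2n}{2}\min\{\sigma,0\}-\frac{\gamma_1n}{4}\min\{n-m,\theta n\}.
\]
Call a triple \emph{admissible} if $\sigma\ge-b$. For $S=[n]$ and $\sigma\ge0$ we have $D\le\Pi$, so it suffices to prove $\Pi\le2bn$ for all admissible triples.

Take an admissible triple maximizing $\Pi$, and suppose $\Pi>2bn$. As $\sigma\le n$, this gives
\begin{equation}\label{eq:D}
D>bn+\frac{\gamma_1n}{4}\min\{n-m,\theta n\}.
\end{equation}
In particular $m^2>bn$, so that $\alpha m>b$ and $s<m$. In each of three cases we exhibit an admissible triple, with invariants $D',\sigma',\Pi'$, such that $\Pi'>\Pi$.

\emph{Case 1: $\sigma<-b+1$.} Apply Theorem~\ref{thm:duality} to $L=L_{F[S]}$ with $d=s$. We have $L^\perp\subseteq L_{\overline F[S]}$, and $\dim L=\alpha m^2/2+O(n^{3/2})$ by \ref{T1}. So there is an $r\le m-s+1\le m$ with
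\[
\psi(F,S,s)\le\frac{\alpha m^2}{2}-\frac{(m-s)^2}{2}+\psi(\overline F,S,r)-\frac{rs}{2}+O(n^{3/2}).
\]
The triple $(\overline F,S,r)$ has $\sigma'=\alpha m-r$. Hence $\sigma+\sigma'=m-s-r\ge-1$, and $\sigma'>0$. In terms of $D$ and $D'$, the last inequality reads
\[
D\le D'-\frac{\sigma(\sigma+\sigma')}{2}+O(n^{3/2})\le D'+\frac{b\sigma'}{2}+O(n^{3/2}).
\]
Therefore $\Pi'-\Pi\ge\gamma_2n(b-1)/2-O(n^{3/2})>0$.

\emph{Case 2: $\sigma\ge-b+1$ and $m>(1-\theta)n$.} By \eqref{eq:D} and Corollary~\ref{cor:small} we have $s>\varepsilon n$. Proposition~\ref{prop:delete} provides a vertex $v$ such that $(F,S\setminus\{v\},s)$ has $D'\ge D+\gamma_1n$. This triple is admissible, since $\sigma'=\sigma-(1-\alpha)$. Moreover,
\[
\Pi'-\Pi\ge\gamma_1n-b-\frac{\gamma_2n}{2}-\frac{\gamma_1n}{4}>0.
\]

\emph{Case 3: $\sigma\ge-b+1$ and $m\le(1-\theta)n$.} Since $D\le\psi(F,S,s)\le sn$, inequality \eqref{eq:D} gives $s>\gamma_1\theta n/4$. Proposition~\ref{prop:delete} now provides an admissible triple $(F,S\setminus\{v\},s)$ with $D'\ge D+\gamma_2n$. The last term of $\Pi$ does not change, so $\Pi'-\Pi\ge\gamma_2n-b-\gamma_2n/2>0$.
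\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
For $s\le\varepsilon n$ this is Corollary~\ref{cor:small}. For $\varepsilon n<s\le pn$ we apply Proposition~\ref{prop:large} to $F=\Gc$, where $\alpha=1-p$. By \ref{T3},
\[
\dim(L_G^\perp)_{\le s}\le\frac s2\Bigl(\alpha n+\frac{4b}{\varepsilon}\Bigr)\le\frac s2\,\Delta(\Gc).\qedhere
\]
\end{proof}

\section{Height, resolution and primality}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have the properties of Lemma~\ref{lem:typical}, for the algebraic closure of $K$. Put
\[
d=k-1,\qquad c=n-k+1,\qquad\delta=\delta(G),\qquad\Delta=\Delta(\Gc)=n-1-\delta.
\]
Heights do not change under field extensions, and primality descends from the algebraic closure. So whenever we compute a height or prove primality, we may take $K$ to be algebraically closed. The height of $I_k(X_G)$ is the codimension of $V\coloneqq(L_G)_{\le d}$ in $L_G$.

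We begin with (2). Suppose $\delta<c-1$, and let $v$ be a vertex of degree $\delta$. The matrices in $V$ whose $v$-th row vanishes form a copy of $(L_{G-v})_{\le d}$. By \eqref{eq:krull}, its codimension in $L_G$ is at most $\delta+1+\binom c2<\binom{c+1}{2}$. So the height is too small.

Suppose now $\delta\ge c-1$, that is, $\Delta\le d$. By \ref{T3} we have $c+1\le\delta+2\le pn$. Hence Theorem~\ref{thm:low} gives
\begin{equation}\label{eq:final}
\dim(L_G^\perp)_{\le s}\le\frac{s\Delta}{2}\le\frac{sd}{2}\qquad\text{for all }s\le c+1.
\end{equation}
By Theorem~\ref{thm:duality} and \eqref{eq:krull}, the height is $\binom{c+1}{2}$. The variables at the non-edges are thus part of a system of parameters of the Cohen--Macaulay ring $R/I_k(X)$, and so they form a regular sequence on it. The minimal free resolution therefore stays exact modulo these variables. It stays minimal too, and extending scalars back to $R$ proves (2).

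We turn to (1). As recalled in the introduction, primality implies that $G$ is $c$-connected, and this implies $\delta\ge c$. It remains to show that $I_k(X_G)$ is prime if $\delta\ge c$. In this case $\Delta<d$, so the second inequality in \eqref{eq:final} is strict for $s\ge1$. By Theorem~\ref{thm:duality}, $V$ is irreducible. Since the quotient ring is Cohen--Macaulay by (2), it is enough to show that the scheme defined by the $k$-minors in $L_G$ is smooth at a generic point $\Omega$ of $V$.

Let $v\in[n]$ and $V'=(L_{G-v})_{\le d}$. Deleting row and column $v$ defines a map $V\to V'$, which is surjective because a matrix can be extended by zeros. So $V'$ is irreducible, and $\Omega$ maps to a generic point of it. Both points have rank $d$, by the remark following \eqref{eq:family}. Hence $v$ is redundant, and the generic fibre is isomorphic to $U_v$, formed with respect to $F=G$. By \eqref{eq:krull},
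\[
\dim U_v=\dim V-\dim V'\le\deg_G(v)+1-\binom{c+1}{2}+\binom c2=d-\deg_{\Gc}(v).
\]
But $U_v$ is the orthogonal complement, in the $d$-dimensional space $U$, of the $\deg_{\Gc}(v)$ columns indexed by the non-neighbours of $v$. These columns are therefore linearly independent, for every $v$.

The scheme defined by $I_k(X)$ is smooth at the matrix $\Omega$ of rank $d$, and its conormal space there consists of the symmetric $\Theta$ with $\Omega\Theta=0$. If such a $\Theta$ lies in $L_G^\perp$, then its $v$-th column is a linear relation among the columns just considered. Hence $\Theta=0$. So $L_G$ meets this scheme transversally at $\Omega$, and the intersection is smooth there.
\end{proof}

\section{Characteristic numbers of smooth sparse quadrics}\label{sec:quadrics}

In this section $K=\mathbb C$. The $G$-sparse quadrics in $\PP^{n-1}$ are the points of $\PP(L_G)=\PP^{N_G-1}$, where $N_G$ is $n$ plus the number of edges of $G$. Let $\phi(n,i+1)$ be Schubert's number of all smooth quadrics in $\PP^{n-1}$ tangent to $i$ general hyperplanes and passing through $\binom{n+1}{2}-1-i$ general points. It is also the maximum likelihood degree of a general linear concentration model of dimension $i+1$, and explicit formulas for it are given in \cite{MMMSV}.

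\begin{cor}\label{cor:quadrics}
With high probability, $G=G(n,p)$ has the following property. For every $0\le i\le\binom{\delta(G)+2}{2}$, exactly $\phi(n,i+1)$ smooth $G$-sparse quadrics are tangent to $i$ general hyperplanes and pass through $N_G-1-i$ general points.
\end{cor}

Since $\binom{\delta(G)+2}{2}=(p+o(1))N_G$, this determines a proportion $p+o(1)$ of all characteristic numbers of $G$-sparse quadrics. For $i=2,3$ one recovers the values found in \cite[Section~4]{DK} for connected graphs.

\begin{proof}
Write $\delta=\delta(G)$. By Theorem~\ref{thm:main}, the quadrics of corank at least $c$ have codimension $\binom{c+1}{2}$ in $\PP(L_G)$ for $c\le\delta+1$. By the remark following \eqref{eq:family}, those of corank at least $\delta+2$ are nowhere dense among those of corank at least $\delta+1$. Their codimension is thus greater than $i$.

No quadric contains all points, so a general point condition cuts any given subvariety of $\PP(L_G)$ properly. The point conditions therefore define an $i$-plane $\Lambda\subseteq\PP(L_G)$ whose quadrics of corank $c$ form a set of dimension at most $i-\binom{c+1}{2}$, for every $c$.

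Let $\pi\colon CQ_n\to\PP(\Sym^2(K^n))$ be the projection from the variety of complete quadrics; see \cite[Section~3]{MMMSV}. Its fibre over a quadric of corank $c\ge1$ is the variety of complete quadrics on the kernel, of dimension $\binom{c+1}{2}-1$. So the part of $\pi^{-1}(\Lambda)$ lying over singular quadrics has dimension at most $i-1$. On the other hand, $\pi^{-1}(\Lambda)$ is cut out by $\binom{n+1}{2}-1-i$ divisors in the class $H_1$ of a point condition, so all its components have dimension at least $i$. It is therefore irreducible and generically reduced, of class $H_1^{\binom{n+1}{2}-1-i}$.

The variety $CQ_n$ has finitely many $\mathrm{GL}_n$-orbits, and a tangency condition, of class $H_{n-1}$, contains none of them. Apply Kleiman's transversality theorem \cite{Kleiman} to each orbit. It shows that $i$ general tangency conditions meet $\pi^{-1}(\Lambda)$ transversally and only at smooth quadrics. The number of intersection points is $H_1^{\binom{n+1}{2}-1-i}H_{n-1}^i=\phi(n,i+1)$.
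\end{proof}

\section{Outlook}

\subsection{Fewer edges}
We have used that $p$ is constant, both in Proposition~\ref{prop:small} and in Proposition~\ref{prop:delete}. The hypothesis $\chr(K)\ne2$ enters through the character sums and the trace pairing.

\begin{question}
Does Theorem~\ref{thm:main} remain true for $p\to0$ with $pn/\log n\to\infty$, or for random regular graphs? Does it hold in characteristic $2$?
\end{question}

\subsection{Smaller minors}
Below the threshold we know that the height is smaller than the generic one, but we do not know its value. For $s\le(1-p)n$, Proposition~\ref{prop:large} gives $\dim(L_G)_{\le s}\le psn/2+o(n^2)$. There are two evident large families. One consists of the matrices supported on $\lfloor s/2\rfloor$ rows and the corresponding columns. The other consists of the matrices of rank at most $s$ supported on a principal submatrix of size about $s/(1-p)$.

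\begin{question}
Do these families determine the height asymptotically? That is, is it true with high probability that
\[
\dim(L_G)_{\le s}=\max\Bigl\{p\Bigl(\frac{sn}{2}-\frac{s^2}{8}\Bigr),\ \frac{ps^2}{2(1-p)}\Bigr\}+o(n^2)\qquad\text{for all }s\le(1-p)n\,?
\]
\end{question}

\end{document}
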